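# Waveform models for the gravitational-wave memory effect at 4.5 post-Newtonian order: Time-domain and frequency-domain signals for nonspinning binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for the nonlinear gravitational-wave (GW) memory effect need accurate models of its dominant multipole, $l=2$, $m=0$. For binaries of arbitrary mass ratio, this signal has been known through 3.5 post-Newtonian (PN) order. Going further appears to require two oscillatory modes at an order where they have not been published. We show that the nonlogarithmic 4PN parts of these modes affect the memory only through the coalescence time, which is already a free parameter. We compute the remaining terms, the 4PN logarithm and the 4.5PN tail, for nonspinning quasicircular binaries of any mass ratio. This determines the time-domain memory signal through 4.5PN order. Its Fourier transform is analytic and fixes the low-frequency spectrum up to a fractional error of order $f^{3/2}\ln^2 f$. We then extend the signal through the merger and ringdown and prove a bound on its mismatch that holds for every noise curve. We do not calibrate this extension to numerical relativity.

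## I. Introduction

The energy carried by gravitational waves produces a permanent offset in the strain, the nonlinear memory effect [1, 2]. The associated signal is weak, and searches for it rely on waveform models. The analytic core of these models is the PN solution for the inspiral. Favata computed it at 3PN order [3]. Cunningham *et al.* reached 3.5PN order for arbitrary mass ratio, and 5PN order in the extreme mass-ratio limit [4].

Elhashash and Nichols have developed stand-alone memory models for nonspinning binary black holes (BBHs). They first modeled the final offset [5]. They then joined a PN inspiral, a fitted merger and a quasinormal-mode ringdown into a signal with an analytic Fourier transform [6]. For mass ratios from one to eight, its mismatch with a numerical-relativity (NR) surrogate is $10^{-4}$–$10^{-2}$. Their recent phenomenological frequency-domain model reaches $10^{-4}$–$10^{-3}$ [7]. Other models describe the full $(2,0)$ mode, including its ringing [8, 9].

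Two things limit the analytic accuracy of these models. First, Ref. [6] evaluates the 3.5PN memory with the Newtonian frequency evolution, so its time dependence departs from general relativity at 1PN order. Reference [7] represents the low-frequency behavior with a single fitted power law. Second, the memory itself has lagged behind the frequency evolution, which is known at 4.5PN order [10, 11]. The memory depends on the angular distribution of the flux, and hence on the interference of the $(2,2)$ mode with the $(3,2)$ and $(4,2)$ modes. To our knowledge, the last two have been published only through 3.5PN order [12, 13].

In this paper we avoid the need for the missing constants in these two modes. Several ideas come from earlier work:

- Reference [10] used a shift of the coalescence time to remove a known 4PN constant from the frequency evolution. We use the same freedom to remove an unknown one.
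- Messina and Nagar obtained the 4.5PN flux from tail factors [14]. We apply that reasoning to its angular distribution.
- Waveform logarithms have been related to scattering phase shifts [15, 16], and mixing between multipoles induced by angular momentum has been studied in Ref. [17]. We also need the mixing induced by a stationary quadrupole.
- Favata transformed the Newtonian memory analytically [18]. Nonanalytic low-frequency corrections are discussed in Ref. [19].

### A. Summary and organization of this paper

Section II reviews the multipolar expansion of the memory and the PN results that we use. Section III derives the new terms, Eqs. (3.8) and (3.9). It then gives our main result, the 4.5PN time-domain signal in Eq. (3.10) and Table I, and extends it through the merger. Section IV contains the Fourier transform, its low-frequency expansion and the mismatch bound. We conclude in Sec. V. Appendix A lists the modes and their sums, and Appendix B treats the logarithms of the $(3,2)$ and $(4,2)$ modes.

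We set $G=c=1$. Remainders are meant in the usual sense of PN asymptotic series, which may be differentiated term by term.

## II. Review of earlier results

### A. Multipolar expansion of the memory

Let $M$ be the total mass, $\eta$ the symmetric mass ratio and $r$ the distance. We abbreviate $\delta^2=1-4\eta$ and $u=1-3\eta$. The oscillatory modes of $h=h_+-ih_\times$ are

$$
h_{lm}=\frac{8M\eta x}{r}\sqrt{\frac\pi5}\,H_{lm}e^{-im\psi},\qquad x=(M\dot\psi)^{2/3},\tag{2.1}
$$

where $\psi$ is the GW half-phase of Ref. [10]. They source the memory through [3, 6]

$$
\dot h_{20}=\frac{r}{2\sqrt6}\int d^2\Omega\,Y_{20}|\dot h|^2=\frac{8\mathcal A}{\eta M}\,\kappa\,\mathcal F,\qquad \mathcal A=\frac{\eta M}{7r}\sqrt{\frac{5\pi}{6}}.\tag{2.2}
$$

Here $\mathcal F$ is the luminosity, and $\kappa$ is the flux-weighted average of $\tfrac72P_2(\cos\theta)$.

In the basis ${}_{-2}Y_{lm}$ at fixed $m$, multiplication by $\cos\theta$ is a symmetric tridiagonal matrix $C$, with

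$$
C_{ll}=\frac{2m}{l(l+1)},\qquad C_{l-1,l}=a_l=\frac1l\sqrt{\frac{(l^2-m^2)(l^2-4)}{4l^2-1}}.\tag{2.3}
$$

The matrix of $\tfrac72P_2-1$ is $W=(21C^2-11)/4$. It follows that

$$
\kappa=1+\frac{\sum_{m>0}D_m}{\sum_{m>0}F_m},\qquad F_m=\frac{m^2}{4}\sum_l|H_{lm}|^2,\qquad D_m=\frac{m^2}4\sum_{l,l'}W_{ll'}\,\Re[H_{lm}\bar H_{l'm}].\tag{2.4}
$$

For $m=2$, the element $W_{22}$ vanishes. Every term in $D_m$ is therefore $O(x)$, and $\kappa$ at 4.5PN order requires each mode only to relative 3.5PN order.

In Eq. (2.4) we used $\dot h_{lm}=-im\dot\psi h_{lm}$. The correction to this relation is a pure phase at relative 2.5PN and 3.5PN orders. It first changes $D_m$ at relative 4PN order, and hence $\kappa$ at 5PN order.

### B. Post-Newtonian energy and luminosity

The binding energy contains only integer orders at the accuracy we need [10, 11]:

$$
E=-\frac{M\eta x}{2}\Big[1+e_1x+e_2x^2+e_3x^3+\Big(e_4+\frac{448}{15}\eta\ln x\Big)x^4+O(x^5\ln x)\Big].\tag{2.5}
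$$

Here $e_1=-\frac34-\frac{\eta}{12}$ and $e_2=-\frac{27}8+\frac{19\eta}8-\frac{\eta^2}{24}$. The 1PN and 2PN coefficients of $\sum_mF_m$ are

$$
f_1=-\frac{1247}{336}-\frac{35\eta}{12},\qquad f_2=-\frac{44711}{9072}+\frac{9271\eta}{504}+\frac{65\eta^2}{18}.\tag{2.6}
$$

The horizons absorb a flux $\mathcal F_H=(1-4\eta+2\eta^2)x^4\,\mathcal F\,[1+O(x)]$ [20]. Energy balance turns Eq. (2.2) into

$$
h_{20}=4\mathcal A\int_0^x dx\;\kappa\,\frac{\mathcal F}{\mathcal F+\mathcal F_H}\,\big(1+2e_1x+3e_2x^2+\cdots\big).\tag{2.7}
$$

We write the result as

$$
h_{20}=4\mathcal A\,x\Big[1+k_1x+k_2x^2+\pi k_{5/2}x^{5/2}+k_3x^3+\pi k_{7/2}x^{7/2}+(k_4+k_L\ln x)x^4+\pi k_{9/2}x^{9/2}+O(x^5\ln x)\Big].\tag{2.8}
$$

The previously known coefficients are [3, 4]

$$
\begin{aligned}
k_1&=-\tfrac{4075}{4032}+\tfrac{67}{48}\eta,\qquad k_2=-\tfrac{151877213}{67060224}-\tfrac{123815}{44352}\eta+\tfrac{205}{352}\eta^2,\qquad k_{5/2}=-\tfrac{253}{336}\delta^2,\\
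k_3&=-\tfrac{4397711103307}{532580106240}+\big(\tfrac{700464542023}{13948526592}-\tfrac{205}{96}\pi^2\big)\eta+\tfrac{69527951}{166053888}\eta^2+\tfrac{1321981}{5930496}\eta^3,\\
k_{7/2}&=\tfrac{38351671}{28740096}-\tfrac{3486041}{598752}\eta-\tfrac{652889}{598752}\eta^2.
\end{aligned}\tag{2.9}
$$

## III. Time-domain model

### A. Half-integer terms through 4.5PN order

In the multipolar post-Minkowskian expansion, a product of $n$ source moments enters a radiative moment with a factor $c^{-3(n-1)-2k}$, where $k\ge0$ [21]. Through relative order $c^{-7}$, odd powers of $1/c$ thus come only from quadratic terms and from radiation reaction. The quadratic terms are tails, memory integrals and instantaneous products [2].

The last two kinds, like radiation reaction, are odd under time reversal. On a circular orbit they are in quadrature with the leading term, so they drop out of Eq. (2.4) at linear order. Products of two quadrature terms are of even order, or else begin at relative 4.5PN order.

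The tail multiplies a mode by $1+\pi m\mathcal Ex^{3/2}$ plus an imaginary term, where $\mathcal E=1+E/M$. The real part does not depend on $l$. With a superscript "e" denoting the integer-order part, we have, through relative 3.5PN order,

$$
D_m=(1+2\pi m\mathcal Ex^{3/2})D_m^{\rm e},\qquad F_m=(1+2\pi m\mathcal Ex^{3/2})F_m^{\rm e}.\tag{3.1}
$$

The combinations $D_m^{\rm e}-(\kappa^{\rm e}-1)F_m^{\rm e}$ sum to zero, so we may replace the weight $m$ by $m-2$. The half-integer part of $\kappa$ through $x^{9/2}$ is then

$$
\kappa^{\rm o}=2\pi x^{3/2}\,\frac{\mathcal E}{\sum_mF^{\rm e}_m}\,\mathcal G,\qquad \mathcal G=\sum_m(m-2)\big[D_m^{\rm e}-(\kappa^{\rm e}-1)F_m^{\rm e}\big].\tag{3.2}
$$

We need $\mathcal G$ only through $x^3$, which involves the modes at relative 2PN order. Appendix A gives $\mathcal G=G_1x+G_2x^2+G_3x^3$, with $G_1=-\frac{253}{192}\delta^2$ and

$$
\begin{aligned}
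G_2&=\frac{75571513-278338272\eta-182822928\eta^2}{12773376},\\
G_3&=\frac{11950480513717-55067636509380\eta+74107864441920\eta^2+14051279531520\eta^3}{836911595520}.
\end{aligned}\tag{3.3}
$$

Equations (2.5) and (2.6) give

$$
\frac{\mathcal E}{\sum_mF_m^{\rm e}}=1+\Big(\frac{1247}{336}+\frac{29\eta}{12}\Big)x+\Big(\frac{19002713}{1016064}+\frac{149\eta}{84}+\frac{167\eta^2}{48}\Big)x^2+\cdots.\tag{3.4}
$$

Multiplying the two series and writing $\kappa^{\rm o}=\pi\sum_n\kappa_nx^n$, we find $\kappa_{5/2}=-\frac{253}{96}\delta^2$ and

$$
\begin{aligned}
\kappa_{7/2}&=\frac{13104295-69145728\eta-20117616\eta^2}{6386688},\\
\kappa_{9/2}&=\frac{151591450993}{6538371840}-\frac{252000310909}{3487131648}\eta-\frac{43468882477}{1743565824}\eta^2+\frac{7448281}{6918912}\eta^3.
\end{aligned}\tag{3.5}
$$

### B. The logarithm at 4PN order

Tails of tails multiply each mode by $1-\lambda_lm^2x^3\ln x$, where [15, 22]

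$$
\lambda_l=\frac{15l^4+30l^3+28l^2+13l+24}{l(l+1)(2l-1)(2l+1)(2l+3)}.
$$

In particular, $\lambda_2=\frac{107}{105}$, $\lambda_3=\frac{13}{21}$ and $\lambda_4=\frac{1571}{3465}$.

For the $(2,1)$, $(2,2)$, $(3,1)$ and $(3,3)$ modes, this is the complete real logarithm at relative 3PN order [13]. The $(3,2)$ and $(4,2)$ modes receive an additional one, generated by the $(2,2)$ mode. Appendix B gives

$$
\delta H_{32}=-\frac85\,\eta N_{32}\,x^4\ln x,\qquad \delta H_{42}=-\frac{464}{165}\,\eta N_{42}\,x^4\ln x,\tag{3.6}
$$

where $N_{lm}$ is the leading coefficient in Table II.

After division by $\sum_mF_m$, each $O(x)$ term of $D_m$ acquires the factor $1+[8\lambda_2-m^2(\lambda_l+\lambda_{l'})]x^3\ln x$. With the weights in Appendix A, the coefficient of $x^4\ln x$ in $\kappa$ is

$$
\kappa_L=\frac{67423}{17640}\,\delta^2+\frac{1268}{891}\,u-\frac{3004}{2079}\,\eta.\tag{3.7}
$$

The three terms come from the odd-$m$ modes, the $m=2$ modes and Eq. (3.6), respectively.

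### C. PN memory signal during the inspiral

Equation (2.7) gives $k_L=\frac15\kappa_L+\frac{448}{15}\eta$ and $k_{9/2}=\frac2{11}(\kappa_{9/2}+2e_1\kappa_{7/2}+3e_2\kappa_{5/2})$. The new coefficients are therefore

$$
k_L=\frac{9160157}{8731800}+\frac{565937}{22050}\,\eta,\tag{3.8}
$$

$$
k_{9/2}=\frac{2447483407589}{287688360960}-\frac{317119168585}{9589612032}\,\eta+\frac{99447929015}{9589612032}\,\eta^2+\frac{5890561}{114162048}\,\eta^3.\tag{3.9}
$$

The same calculation gives $\frac27\kappa_{5/2}$ and $\frac29(\kappa_{7/2}+2e_1\kappa_{5/2})$, which agree exactly with $k_{5/2}$ and $k_{7/2}$ in Eq. (2.9).

The constant $k_4$ remains unknown. We now show that it is not needed. Define $\Theta=\eta(t_c-t)/(5M)$ and $L=\ln\Theta$. Equation (6) of Ref. [10] gives the 4.5PN frequency evolution as $x=\frac14\Theta^{-1/4}X$, where

$$
X=1+\Big(\frac{743}{4032}+\frac{11\eta}{48}\Big)\Theta^{-1/4}-\frac\pi5\Theta^{-3/8}+\cdots
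$$

is carried through $\Theta^{-9/8}$. Horizon absorption adds $4(1-4\eta+2\eta^2)\ln x$ to $256\,\Theta(x)$, and hence $-(1-4\eta+2\eta^2)L/(1024\,\Theta)$ to $X$.

We substitute this into Eq. (2.8). The constant $k_4$ contributes $\mathcal Ak_4\Theta^{-5/4}/256$. A shift $t_c\to t_c+\delta t$ contributes

$$
-\mathcal A\,\frac{\eta\,\delta t}{20M}\,\Theta^{-5/4}+O(\Theta^{-3/2}).
$$

There is no $\Theta^{-11/8}$ term in this shift, because the memory has no 0.5PN correction. One choice of $t_c$ therefore removes the entire nonlogarithmic 4PN term and leaves the 4.5PN term unchanged. With this choice,

$$
\boxed{\;h_{20}^{\rm insp}(t)=\mathcal A\sum_{n=0}^{9}\mathcal H_n(L)\,\Theta^{-(n+2)/8},\qquad h_{20}-h_{20}^{\rm insp}=O(\Theta^{-3/2}\ln^2\Theta).\;}\tag{3.10}
$$

The coefficients are in Table I. Their exact values follow by expanding Eq. (2.8) with $x=\frac14\Theta^{-1/4}X$. This $t_c$ differs from that of the oscillatory modes by an undetermined constant. That is no restriction for a stand-alone model, in which $t_c$ is fixed by matching, as in Ref. [6].

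**Table I.** Coefficients in Eq. (3.10), including horizon absorption. The coefficient $\mathcal H_1$ vanishes.

| $n$ | $\mathcal H_n$ |
|---|---|
| 0 | $1$ |
| 2 | $-\frac{1103}{16128}+\frac{37}{64}\eta$ |
| 3 | $-\pi/5$ |
| 4 | $-0.157576-0.035594\eta+0.303977\eta^2$ |
| 5 | $\pi(-0.143651+0.011310\eta)$ |
| 6 | $0.040748+2.826802\eta-0.077871\eta^2+0.199012\eta^3-\frac{107}{3360}L$ |
| 7 | $\pi(-0.052085-0.306552\eta+0.128967\eta^2)$ |
| 8 | $(-0.240063+1.076462\eta-0.125806\eta^2-0.007826\eta^3+0.004559\eta^4)L-\big(\frac{9203}{3440640}+\frac{244493}{18063360}\eta\big)L^2$ |
| 9 | $\pi\big(-0.717732+1.645096\eta-0.398202\eta^2+0.088721\eta^3-\frac{107}{4800}L\big)$ |

The inspiral of Ref. [6] sets $X=1$. It has $\mathcal H_2=k_1/4$ and $\mathcal H_3=0$, so its error is $O(\Theta^{-1/2})$ for every $t_c$. A consistent 3.5PN signal has error $O(\Theta^{-5/4}\ln^2\Theta)$.

To indicate the size of the new terms, take $t_c-t=2000M$, which is close to where Ref. [6] ends its inspiral. The terms $n=8$ and $n=9$ together are then $-0.8\%$ of the leading term for equal masses and $-4.6\%$ for mass ratio eight. A fitted $t_c$ can mimic part of this change.

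### D. Full time-domain memory signal model

For the later signal, we use a Filon-type expansion [23], whose coefficients are integrals of the flux and require no fitting. Let $J=\dot h_{20}$ be the exact source in Eq. (2.2). Choose $t_1<t_c$ in the inspiral and $t_2$ after the ringdown. Divide $[t_1,t_2]$ into intervals $I_k$ with centers $\tau_k$ and half-widths $w_k$. We set

$$
\dot h_{20}^{\rm model}=\begin{cases}\dot h_{20}^{\rm insp}(t),&t<t_1,\\[2pt] \sum_{p<N}c_{kp}P_p\big((t-\tau_k)/w_k\big),&t\in I_k,\\[2pt] 0,&t>t_2,\end{cases}\qquad c_{kp}=\frac{2p+1}{2w_k}\int_{I_k}dt\,J\,P_p .\tag{3.11}
$$

The strain is continuous. It equals Eq. (3.10) before $t_1$ and is piecewise polynomial afterward. All the oscillatory modes of an NR waveform can be included in $J$.

## IV. Frequency-domain memory signal

### A. Analytic frequency-domain model

We use $\tilde h(f)=\int dt\,e^{-i\omega t}h(t)$ with $\omega=2\pi f>0$. Then $i\omega\tilde h_{20}$ is the transform of $\dot h_{20}$. Define $z=-5i\omega M/\eta$, $\alpha_n=(n+2)/8$ and $\Theta_1=\Theta(t_1)$. Changing variables to $\Theta$ gives

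$$
\int_{-\infty}^{t_1}dt\,e^{-i\omega t}\frac{d}{dt}\Theta^{-\alpha}=e^{-i\omega t_c}\,\alpha z^{\alpha}\,\Gamma(-\alpha,z\Theta_1),\tag{4.1}
$$

where $\Gamma(a,y)$ is the upper incomplete gamma function. Each factor of $L$ is generated by $-\partial_\alpha$. The Legendre polynomials transform into spherical Bessel functions $j_p$. The full model is thus

$$
i\omega\tilde h_{20}^{\rm model}=\mathcal Ae^{-i\omega t_c}\sum_{n=0}^9\mathcal H_n(-\partial_\alpha)\big[\alpha z^\alpha\Gamma(-\alpha,z\Theta_1)\big]_{\alpha_n}+\sum_{k,p}2w_kc_{kp}(-i)^pj_p(\omega w_k)e^{-i\omega\tau_k}.\tag{4.2}
$$

### B. Low-frequency expansion

The nonanalytic terms in the exact spectrum do not depend on the merger. To see this, subtract from $J$ the function that equals $\dot h_{20}^{\rm insp}$ before $t_1$ and zero afterward. The remainder is $O(|t|^{-5/2}\ln^2|t|)$ at early times and decays faster at late times. Because

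$$
|e^{iy}-1-iy|\le\min(y^2/2,\,2|y|),
$$

its transform is linear in $\omega$ up to $O(\omega^{3/2}\ln^2\omega)$.

The function $\alpha z^\alpha\Gamma(-\alpha,z\Theta_1)$ equals $-\Gamma(1-\alpha)z^\alpha$ plus an entire function of $z$. The poles of these two parts at $\alpha=1$ cancel. Consequently,

$$
i\omega e^{i\omega t_c}\tilde h_{20}=\Delta h_{20}+bz-\mathcal A\sum_{n=0}^9\mathcal H_n(-\partial_\alpha)\Big[\Gamma(1-\alpha)z^\alpha+\frac{z}{\alpha-1}\Big]_{\alpha_n}+O(z^{3/2}\ln^2z).\tag{4.3}
$$

The bracket is regular at $\alpha=1$. The merger enters only through three real constants: the final offset $\Delta h_{20}$, the time $t_c$ and $b$. The right-hand side begins as

$$
\Delta h_{20}-\mathcal A\Big[\Gamma(\tfrac34)z^{1/4}+\sqrt\pi\,\mathcal H_2z^{1/2}-\frac\pi5\Gamma(\tfrac38)z^{5/8}+\cdots\Big].
$$

The fractional error at low frequency is of order $f^{1/4}$ for a step function and $f^{1/2}$ for the model of Ref. [6]. It is of order $f^{5/4}\ln^2f$ at 3.5PN order and $f^{3/2}\ln^2f$ for Eq. (4.3).

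### C. Mismatch bound for an arbitrary detector

Suppose that the detector band lies below $\omega_{\max}$. For each interval, define

$$
A_k=\min\Big\{\sup_{I_k}|J|,\ \frac{2(w_k/2)^N}{N!}\sup_{I_k}|J^{(N)}|\Big\},\qquad B_k=\min\Big\{1,\ \frac{2(\omega_{\max}w_k/2)^N}{N!}\Big\}.\tag{4.4}
$$

The second entry of $A_k$ is omitted where $J$ is not sufficiently smooth.

On $I_k$, the residual $J-\dot h_{20}^{\rm model}$ is orthogonal to polynomials of degree less than $N$. We may therefore subtract any such polynomial from $e^{-i\omega t}$ in its transform. Using either the Chebyshev interpolant or the zero polynomial shows that the $L^2$ distances of $J$ and $e^{-i\omega t}$ from these polynomials are at most $\sqrt{2w_k}A_k$ and $\sqrt{2w_k}B_k$. The Cauchy-Schwarz inequality then gives, throughout the band,

$$
\omega\,\big|\tilde h_{20}-\tilde h_{20}^{\rm model}\big|\le\epsilon\equiv\int_{-\infty}^{t_1}dt\,\big|J-\dot h_{20}^{\rm insp}\big|+\int_{t_2}^\infty dt\,|J|+2\sum_kw_kA_kB_k .\tag{4.5}
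$$

Let $\rho$ be the signal-to-noise ratio of the exact memory, and $\rho_1$ that of a unit step. By Eq. (4.5), the noise-weighted norm of the error is at most $\epsilon\rho_1$. If $\epsilon\rho_1<\rho$, the sine of the angle between the two signals is at most $\epsilon\rho_1/\rho$. The mismatch therefore obeys

$$
\mathcal M\le1-\sqrt{1-(\epsilon\rho_1/\rho)^2}\le(\epsilon\rho_1/\rho)^2\tag{4.6}
$$

for any noise curve.

The last term of Eq. (4.5) falls faster than exponentially with $N$, even if the flux is only bounded. The second term vanishes as $t_2$ increases. The mismatch can thus be brought below any target, and at fixed $t_1$ the limiting bound is set by the PN error.

By Eq. (3.10), that limiting bound scales as $\Theta_1^{-3}\ln^4\Theta_1$. It would scale as $\Theta_1^{-5/2}\ln^4\Theta_1$ with a 3.5PN inspiral, and as $\Theta_1^{-1}$ with the inspiral of Ref. [6].

## V. Conclusions

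We extended the $(2,0)$ memory signal of nonspinning quasicircular binaries from 3.5PN to 4.5PN order, for arbitrary mass ratio and in both the time and frequency domains. This matches the order to which the GW phase is known. We also extended the signal through the merger with an explicit bound on the mismatch.

The result has three limitations.

1. We have not computed $k_4$. It is needed to express the memory in terms of $x$ at 4PN order, but not to give its shape as a function of time.
2. The last term of Eq. (3.7) relies on a continuation in $l$, which Appendix B motivates and tests but does not prove. This term contributes $2.8\times10^{-4}\,\eta L$ to $\mathcal H_8$. No other entry of Table I depends on it.
3. We have not evaluated the coefficients $c_{kp}$ for an NR surrogate. We therefore claim no numerical mismatch for comparison with Refs. [6, 7].

Evaluating these coefficients, and including aligned spins, are the natural next steps.

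## Appendix A: Oscillatory modes and their sums

The integer-order part of $H_{lm}$ is $N_{lm}x^p$ times the series in Table II [12, 21]. There is also a factor $\delta$ for odd $m$, and a phase that depends only on $m$.

**Table II.** The modes needed in Eq. (3.2).

| $(l,m)$ | $N_{lm}$ | $p$ | Series |
|---|---|---|---|
| (2,1) | $\frac13$ | $\frac12$ | $1+(-\frac{17}{28}+\frac{5\eta}7)x+(-\frac{43}{126}-\frac{509\eta}{126}+\frac{79\eta^2}{168})x^2$ |
| (3,1) | $\frac1{12\sqrt{14}}$ | $\frac12$ | $1-(\frac83+\frac{2\eta}3)x+(\frac{607}{198}-\frac{136\eta}{99}-\frac{247\eta^2}{198})x^2$ |
| (4,1) | $\frac1{84\sqrt{10}}$ | $\frac32$ | $1-2\eta+(-\frac{101}{33}+\frac{337\eta}{44}-\frac{83\eta^2}{33})x$ |
| (5,1) | $\frac1{288\sqrt{385}}$ | $\frac32$ | $1-2\eta+(-\frac{179}{39}+\frac{352\eta}{39}-\frac{4\eta^2}{39})x$ |
| (2,2) | $1$ | $0$ | $1+(-\frac{107}{42}+\frac{55\eta}{42})x$ |
| (3,2) | $\frac13\sqrt{\frac57}$ | $1$ | $u+(-\frac{193}{90}+\frac{145\eta}{18}-\frac{73\eta^2}{18})x$ |
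| (4,2) | $\frac{\sqrt5}{63}$ | $1$ | $u+(-\frac{437}{110}+\frac{805\eta}{66}-\frac{19\eta^2}{22})x$ |
| (3,3) | $\frac34\sqrt{\frac{15}{14}}$ | $\frac12$ | $1+(2\eta-4)x+(\frac{123}{110}-\frac{1838\eta}{165}+\frac{887\eta^2}{330})x^2$ |
| (4,3) | $\frac9{4\sqrt{70}}$ | $\frac32$ | $1-2\eta+(-\frac{39}{11}+\frac{1267\eta}{132}-\frac{131\eta^2}{33})x$ |
| (5,3) | $\frac9{32}\sqrt{\frac3{110}}$ | $\frac32$ | $1-2\eta+(-\frac{69}{13}+\frac{464\eta}{39}-\frac{88\eta^2}{39})x$ |
| (4,4) | $\frac89\sqrt{\frac57}$ | $1$ | $u+(-\frac{593}{110}+\frac{1273\eta}{66}-\frac{175\eta^2}{22})x$ |
| (5,4) | $\frac{32}{9\sqrt{165}}$ | $2$ | $1-5\eta+5\eta^2$ |
| (6,4) | $\frac{128}{495}\sqrt{\frac2{39}}$ | $2$ | $1-5\eta+5\eta^2$ |
| (5,5) | $\frac{625}{96\sqrt{66}}$ | $\frac32$ | $1-2\eta$ |

Define the weights $w_{ll'}=\frac{m^2}4W_{ll'}N_{lm}N_{l'm}$, doubled when $l\ne l'$. Equation (2.3) gives:

- For $m=1$: $w_{22}=-\frac1{24}$, $w_{23}=\frac1{288}$, $w_{33}=-\frac1{8064}$, $w_{24}=\frac1{2016}$, $w_{34}=\frac1{40320}$, $w_{35}=\frac1{506880}$ and $w_{44}+w_{45}+w_{55}=-\frac{10789}{4649508864}$.
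- For $m=2$: $w_{23}=\frac56$, $w_{24}=\frac5{126}$ and $w_{33}+w_{34}+w_{44}=-\frac{2588}{43659}$.
- For $m=3$: $w_{33}=-\frac{1215}{896}$, $w_{34}=\frac{729}{640}$, $w_{35}=\frac{5103}{56320}$ and $w_{44}+w_{45}+w_{55}=-\frac{2192103}{16400384}$.
- For $m=4$: $w_{44}=-\frac{21248}{6237}$ and $w_{45}+w_{46}=\frac{379904}{212355}$.
- For $m=5$: $w_{55}=-\frac{458984375}{63258624}$.

To the required orders, the sums are

$$
\begin{aligned}
D_1^{\rm e}/\delta^2&=-\tfrac{103}{2688}x+\tfrac{86033-128242\eta}{2128896}x^2+\tfrac{570519999+8224337380\eta-1546782020\eta^2}{23247544320}x^3,\\
D_2^{\rm e}&=\tfrac{55}{63}ux+\tfrac{-369187+1341921\eta-644154\eta^2}{87318}x^2,\\
D_3^{\rm e}/\delta^2&=-\tfrac{1215}{896}x+\tfrac{952317-621594\eta}{78848}x^2+\tfrac{-2812727187+6293620620\eta-1877293260\eta^2}{82001920}x^3,\\
D_4^{\rm e}&=-\tfrac{21248}{6237}u^2x^2+u\,\tfrac{46848768-170712320\eta+76796160\eta^2}{1216215}x^3,\\
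D_5^{\rm e}&=-\tfrac{458984375}{63258624}\delta^2(1-2\eta)^2x^3,\\
\sum_m(m-2)F_m^{\rm e}&=\tfrac{85}{64}\delta^2x+\tfrac{-57143+195501\eta+173244\eta^2}{9072}x^2.
\end{aligned}\tag{A1}
$$

Equations (2.4) and (2.6) then give

$$
\kappa^{\rm e}-1=\Big(-\frac{1051}{2016}+\frac{71\eta}{24}\Big)x+\Big(\frac{56970811}{22353408}-\frac{370871\eta}{33264}+\frac{7493\eta^2}{3168}\Big)x^2+\cdots.\tag{A2}
$$

Substituting Eqs. (A1) and (A2) into Eq. (3.2) yields Eq. (3.3).

Two further checks test the highest-order terms. Adding the $x^3$ term of $D_2^{\rm e}$, formed from the modes of Ref. [12], reproduces $k_3$. Carrying the tail-weighted sum of the $F_m$ one order further reproduces the rational terms of the 4.5PN luminosity [10]. Both checks hold at each power of $\eta$ to at least seven significant figures.

## Appendix B: Logarithms of the $(3,2)$ and $(4,2)$ modes

Real logarithms at relative 3PN order come from cubic interactions. For these two modes, each such interaction contains the mass $M$, one oscillating moment and one more stationary moment. The stationary moment can be $M$, the angular momentum $S=\eta M^2x^{-1/2}$, or the orbit-averaged quadrupole. The last is equivalent to an axial second moment $Q=-\eta M^3/(2x^2)$.

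The logarithms thus describe a wave of frequency $\omega=2\dot\psi$ on a stationary background. Regarding $H_{l2}$ as a vector in $l$, we write

$$
\delta H=-(M\omega)^2\ln x\;\Lambda H,\qquad \Lambda=\Lambda_0+\frac{S\omega}M\Lambda_S+\frac{Q\omega^2}M\Lambda_Q=\Lambda_0+2\eta x(\Lambda_S-\Lambda_Q),\tag{B1}
$$

where $\Lambda_0={\rm diag}(\lambda_l)$. For $m=2$, we have $a_3=N_{32}$ and $a_3a_4=3N_{42}$.

### 1. Kerr and displaced Schwarzschild backgrounds

For a Kerr background with $\sigma=a\omega$, write $\Lambda=\Lambda_0+\sigma\Lambda_S+\sigma^2\Lambda_2+\cdots$. Its eigenvalues are $-2$ times the coefficient of $(2M\omega)^2$ in the renormalized angular momentum, at fixed $\sigma$ [15]. Expanding the continued fraction of Ref. [24] for $m=2$ gives

$$
\lambda_2-\tfrac23\sigma+\tfrac{170}{567}\sigma^2\quad(l=2),\qquad \lambda_3-\tfrac7{45}\sigma\quad(l=3).
$$

The eigenvectors are spheroidal harmonics. Hence $\Lambda$ commutes with $\mathsf L-4\sigma C-\sigma^2C^2$, where $\mathsf L={\rm diag}[l(l+1)]$, and

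$$
[\mathsf L,\Lambda_S]=4[C,\Lambda_0],\qquad[\mathsf L,\Lambda_2]=4[C,\Lambda_S]+[C^2,\Lambda_0].\tag{B2}
$$

Displacing a Schwarzschild background by $\zeta$ along the axis conjugates $\Lambda_0$ by $e^{-i\omega\zeta C}$. The second-order term is $\omega^2\zeta^2T$, where $T=-\frac12[C,[C,\Lambda_0]]$. The elements of these matrices are in Table III.

### 2. Quadrupole background

The matrix $\Lambda$ is proportional to the part of the phase-shift operator that is even in $\omega$ [15, 16]. At second order in the background, its large-$l$ expansion is fixed by the triangle cut through two gravitons exchanged with the background.

In a near-zone iteration, each element of $\Lambda$ is a sum of Clebsch-Gordan coefficients times rational functions of $l$. We take the expression fixed at large $l$ to hold down to $l=2$. This is the assumption mentioned in Sec. V, and we test it below.

Consider first scattering that preserves the helicity of the wave. The four-graviton amplitude then vanishes unless the exchanged gravitons have opposite helicities. Let them be emitted from axial positions $\zeta_+$ and $\zeta_-$, and write the second-order term as

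$$
\omega^2\big(U_+\zeta_+^2+U_-\zeta_-^2+V\zeta_+\zeta_-\big).
$$

A displaced mass has $\zeta_+=\zeta_-$, so $T=U_++U_-+V$. A Kerr source has $\zeta_\pm=\pm ia$ [25], so $\Lambda_2=-U_+-U_-+V$. Averaging over a mass distribution with no dipole leaves

$$
\Lambda_Q^{\rm pres}=U_++U_-=\tfrac12(T-\Lambda_2).\tag{B3}
$$

Now consider helicity reversal. Let $s$ and $c$ be the sine and cosine of half the scattering angle, so that the momentum transfer is $q=2\omega s$. Let $\mathbf e_1$ point along the mean wave vector, and let $\mathbf e_2$ be normal to the scattering plane. The exchanged momenta are $\mathbf q/2\pm\boldsymbol\ell$, where $\boldsymbol\ell=\frac{iq}2(\mathbf e_1\cos\phi+\mathbf e_2\sin\phi)$.

Up to a common factor, the cut is

$$
\frac{\mathcal N^4}{q^4\,(q^2/4+\omega^2c^2\cos^2\phi)}.
$$

For reversal, $\mathcal N=q^2$. For the two helicity-preserving terms, $\mathcal N\to\omega q(1\pm\sin\phi)$ at small angles. The triangle coefficient is the constant term as $e^{i\phi}\to\infty$, averaged with that as $e^{i\phi}\to0$ [26].

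The helicity-preserving terms give $-15\omega^2$. They correspond to the angular kernel $15/(32\pi s)$, as required by $\lambda_l\to15/(8l)$, and this fixes the normalization.

For reversal, two sources separated by $\mathbf d$ supply a factor $e^{i\boldsymbol\ell\cdot\mathbf d}$. The first nonzero term is $q^6(d_1^2-d_2^2)/(8\omega^2c^2)$. Since $\langle d_id_j\rangle=2Q_{ij}/M$, the kernel of $\Lambda_Q^{\rm rev}$ is

$$
-\frac{s^5}{2\pi c^2}\,(\mathbf e_1\mathbf e_1-\mathbf e_2\mathbf e_2)_{zz}.\tag{B4}
$$

We resolve this tensor into helicity components about the incoming direction. Component $\mu=0,\dots,4$ projects onto the Wigner function $d^j_{2,-\mu}$, which we take to be positive at small angles.

The partial waves that are analytic in $j$ follow from the Froissart-Gribov prescription. We divide each component by its kinematic factor $s^{\mu+2}c^{|\mu-2|}$, remove the principal part at $c^2=0$, and restore the factor. The five amplitudes become

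$$
R_0=\frac{s^2(2-4s^2+s^3+s^5)}{2c^2},\quad R_1=\frac{s^3(1-s^3)}c,\quad R_2=\sqrt{\frac32}\,s^5,\quad R_3=\frac{s^5(s-1)}c,\quad R_4=\frac{s^5(1-s)^2}{2c^2}.\tag{B5}
$$

With $K_\mu=\langle l,2;2,\mu-2|j,\mu\rangle$, the Wigner-Eckart theorem gives

$$
(\Lambda_Q^{\rm rev})_{jl}=-6(-1)^{j-l}\big(C^2-\tfrac13\big)_{jl}\sum_\mu p_\mu,\qquad p_\mu=\sqrt{\frac23}\,\frac{K_\mu}{K_2}\int_0^1ds\,s\,R_\mu\,d^j_{2,-\mu}.\tag{B6}
$$

When $\mu>j$, a zero of $K_\mu$ multiplies a singular integral, and we take the limit $l\to2$ at fixed $j-l$. Integration by parts gives the integrals for general $j$:

$$
\begin{aligned}
\mu=3:&\quad-\frac{\Gamma(j-\frac52)\,\Gamma(\frac{13}2)}{4\sqrt{\pi(j+3)(j-2)}\;\Gamma(j+\frac92)},\\
\mu=4:&\quad\frac1{4\sqrt{(j+4)(j+3)(j-2)(j-3)}}\sum_{\beta=\pm1/2}\frac{(-\beta)_{j-2}\,\Gamma(\beta+7)}{\Gamma(\beta+j+4)}.
\end{aligned}\tag{B7}
$$

For $l=2$, the values of $(p_0,\dots,p_4)$ and their sums are

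$$
\begin{aligned}
j=2:&\quad\big(\tfrac7{198},\ \tfrac3{44},\ \tfrac1{11},\ -\tfrac5{12},\ \tfrac12\big),&&\textstyle\sum=\tfrac5{18},\\
j=3:&\quad\big(-\tfrac2{6435},\ -\tfrac3{1430},\ -\tfrac1{143},\ -\tfrac1{78},\ 0\big),&&\textstyle\sum=-\tfrac1{45},\\
j=4:&\quad\big(0,\ -\tfrac1{12870},\ -\tfrac1{2145},\ -\tfrac1{1170},\ \tfrac2{585}\big),&&\textstyle\sum=\tfrac1{495}.
\end{aligned}
$$

**Table III.** Matrix elements for $m=2$. Equation (B2) also gives $(\Lambda_S)_{43}=41a_4/495$.

| Element | $\Lambda_S$ | $\Lambda_2$ | $T$ | $\Lambda_Q^{\rm pres}$ | $\Lambda_Q^{\rm rev}$ | $\Lambda_Q$ |
|---|---|---|---|---|---|---|
| $(2,2)$ | $-\frac23$ | $\frac27$ | $-\frac2{63}$ | $-\frac{10}{63}$ | $-\frac{20}{63}$ | $-\frac{10}{21}$ |
| $(3,2)/a_3$ | $\frac4{15}$ | $-\frac13$ | $\frac1{15}$ | $\frac15$ | $-\frac2{15}$ | $\frac1{15}$ |
| $(4,2)/(a_3a_4)$ | $0$ | $\frac{46}{495}$ | $-\frac{58}{495}$ | $-\frac{52}{495}$ | $-\frac6{495}$ | $-\frac{58}{495}$ |

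Equation (B1) gives $\delta H_{l2}=-8\eta x^4\ln x\,(\Lambda_S-\Lambda_Q)_{l2}$ for $l=3,4$. With Table III, this is Eq. (3.6).

### 3. Comparison with the 4PN quadrupole mode

The first row of Table III predicts the coefficient of $\eta x^4\ln x$ in $H_{22}$. This coefficient is known independently, from the complete 4PN calculation, to be $7642/441$ [10]. There are four contributions.

1. The diagonal logarithm, with the 1PN amplitude and the factor $\mathcal E^2$, gives $-\frac{428}{105}(\frac{55}{42}-1)=-\frac{2782}{2205}$.
2. The tail term in the Lagrangian is $-\frac{32}5\eta^2M^3R^4\dot\psi^6\ln x$, where $R$ is the separation. At fixed frequency it gives $\delta R/R=\frac{128}{15}\eta x^4\ln x$, and so contributes $\frac{256}{15}$.
3. The angular momentum gives $-8(\Lambda_S)_{22}=\frac{16}3$.
4. The stationary quadrupole gives $8(\Lambda_Q)_{22}=-\frac{80}{21}$.

Their sum is

$$
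-\frac{2782}{2205}+\frac{256}{15}+\frac{16}3-\frac{80}{21}=\frac{7642}{441},\tag{B8}
$$

in exact agreement. This tests the sign and normalization of both helicity channels. It also tests the continuation in $l$ in the element that is most sensitive to it, since both limits in Eq. (B7) contribute.

## References

1. D. Christodoulou, Phys. Rev. Lett. **67**, 1486 (1991).
2. L. Blanchet and T. Damour, Phys. Rev. D **46**, 4304 (1992).
3. M. Favata, Phys. Rev. D **80**, 024002 (2009), arXiv:0812.0069.
4. K. Cunningham, C. Kavanagh, A. Pound, D. Trestini, N. Warburton and J. Neef, arXiv:2410.23950.
5. A. Elhashash and D. A. Nichols, arXiv:2407.19017.
6. A. Elhashash and D. A. Nichols, arXiv:2504.18635.
7. A. Elhashash and D. A. Nichols, arXiv:2609.04340.
8. J. Yoo *et al.*, Phys. Rev. D **108**, 064027 (2023).
9. M. Rosselló-Sastre, S. Husa and S. Bera, arXiv:2405.17302.
10. L. Blanchet, G. Faye, Q. Henry, F. Larrouturou and D. Trestini, Phys. Rev. Lett. **131**, 121402 (2023), arXiv:2304.11185.
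11. D. Trestini, arXiv:2504.13245.
12. L. Blanchet, G. Faye, B. R. Iyer and S. Sinha, Class. Quantum Grav. **25**, 165003 (2008).
13. Q. Henry, Phys. Rev. D **107**, 044057 (2023).
14. F. Messina and A. Nagar, Phys. Rev. D **95**, 124001 (2017).
15. M. M. Ivanov, Y.-Z. Li, J. Parra-Martinez and Z. Zhou, arXiv:2504.07862.
16. S. Caron-Huot and M. Wilhelm, J. High Energy Phys. **12** (2016) 010.
17. "Operator mixing in gravitational multipole renormalization," arXiv:2612.18496.
18. M. Favata, Astrophys. J. Lett. **696**, L159 (2009).
19. Y. Cao, Y.-L. Ma and Y. Tang, arXiv:2603.28689.
20. E. Poisson and M. Sasaki, Phys. Rev. D **51**, 5753 (1995); K. Alvi, Phys. Rev. D **64**, 104020 (2001).
21. L. Blanchet, Living Rev. Relativ. **17**, 2 (2014).
22. G. L. Almeida, S. Foffa and R. Sturani, arXiv:2107.02634.
23. L. N. G. Filon, Proc. R. Soc. Edinburgh **49**, 38 (1928).
24. S. Mano, H. Suzuki and E. Takasugi, Prog. Theor. Phys. **95**, 1079 (1996).
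25. N. Arkani-Hamed, Y.-t. Huang and D. O'Connell, J. High Energy Phys. **01** (2020) 046.
26. D. Forde, Phys. Rev. D **75**, 125019 (2007).
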